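\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\Fu}{\mathcal{F}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A Roche limit for inhomogeneous, self-gravitating fluids\\ of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a self-gravitating fluid at rest in a tidal field, with no assumption on its shape, stratification or equation of state. In Roche's problem, we show that an equilibrium requires $d>12^{1/3}R(\rho_{M}/\rho_{\max})^{1/3}$. Here $d$ is the distance to a planet of radius $R$ and mean density $\rho_{M}$, and $\rho_{\max}$ is the maximal density of the fluid. Our constant $2.289\ldots$ does not reach Roche's value $2.455\ldots$ for homogeneous ellipsoids, but it is within $7\%$ of the best possible one. The result extends to cohesionless granular bodies. It follows from a new sharp inequality: the Newtonian potential $u$ of a density $0\leq\rho\leq1$ in $\R^{3}$ satisfies $\int\rho(\partial_{v}u)^{2}\leq\frac16\int(\partial_{v}u)^{2}$ in every single direction $v$, with equality only for balls. This strengthens the $L^{2}$ Ahlfors--Beurling inequality of Wang and Zhang.
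\end{abstract}

\section{Introduction}

The question of how close a satellite, held together by its own gravity, can come to its planet goes back to Roche \cite{Roche}. The classical answer is computed for homogeneous ellipsoids. Here we look for a limit that holds for \textit{every} shape and \textit{every} internal structure.

By a \textit{density} we mean a nonzero, nonnegative, compactly supported function $\rho\in L^{\infty}(\R^{3})$. We write $\rho_{\max}=\|\rho\|_{L^{\infty}}$ and
\begin{equation*}
u(x)=\frac{1}{4\pi}\int_{\R^{3}}\frac{\rho(y)}{|x-y|}\,dy .
\end{equation*}
A fluid with density $\rho$ is in equilibrium in a tidal field if there is a compactly supported pressure $P\in L^{1}(\R^{3})$ such that
\begin{equation}\label{fluid}
\nabla P=\rho\,(4\pi G\,\nabla u+Tx)\quad\text{ in }\quad\R^{3}
\end{equation}
in the sense of distributions. Here $G$ is the gravitational constant, and we always assume
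\begin{equation}\label{T}
T=\diag(t_{1},t_{2},t_{3}),\qquad t_{1}>0,\qquad t_{2},t_{3}\leq0 .
\end{equation}
There are two classical examples. In both, a planet of mass $M=\frac{4\pi}{3}\rho_{M}R^{3}$ lies on the $x_{1}$-axis at distance $d$, and its potential is expanded to second order. In \textit{Roche's problem}, a satellite of negligible mass rotates synchronously on a circular orbit, and
\begin{equation*}
T=\Omega^{2}\diag(3,0,-1),\qquad\Omega^{2}=GM/d^{3}.
\end{equation*}
In \textit{Jeans' problem} \cite{Jeans}, there is no rotation, and
\begin{equation*}
T=\mu\diag(2,-1,-1),\qquad\mu=GM/d^{3}.
\end{equation*}
We refer to Chandrasekhar \cite[Ch.~8]{Ch} for the derivations.

For a function $f$ on the unit sphere $\Sp$, we use the notation
\begin{equation*}
\av{f}:=\frac{1}{4\pi}\int_{\Sp}f(e)\,de,\qquad\|f\|^{2}:=\av{|f|^{2}} .
\end{equation*}

\subsection{Main results}

Homogeneous ellipsoids solve Roche's problem exactly when $\Omega^{2}\leq0.09009\ldots\pi G\rho_{\max}$, that is, when
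\begin{equation}\label{classical}
d\geq2.455\ldots\,R\,(\rho_{M}/\rho_{\max})^{1/3}.
\end{equation}
In Jeans' problem the condition is $\mu\leq0.1255\ldots\pi G\rho_{\max}$, which gives the constant $2.198\ldots$ in place of $2.455\ldots$; see \cite[Ch.~8]{Ch}. For compressible fluids, the limit has been studied by ellipsoidal approximations, as in Lai--Rasio--Shapiro \cite{LRS}, and numerically for polytropes, as in Ishii--Shibata--Mino \cite{ISM}. These computations follow particular families of solutions, so they do not exclude other equilibria closer to the planet. The classical general obstruction is Poincar\'e's argument \cite{Po}. For regular bodies it gives $t_{1}+t_{2}+t_{3}\leq4\pi G\rho_{\max}$. This yields only the constant $0.87\ldots$ in \eqref{classical}, and it yields nothing in Jeans' problem.

Our first result is a limit for all fluids that is close to the classical one.

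\begin{thm}\label{thm1}
If a density $\rho$ satisfies \eqref{fluid} with \eqref{T}, then
\begin{equation*}
t_{1}<\frac{\pi}{3}\,G\rho_{\max}.
\end{equation*}
In particular, every equilibrium in Roche's problem satisfies
\begin{equation}\label{roche}
\Omega^{2}<\frac{\pi}{9}\,G\rho_{\max},\quad\text{ that is, }\quad d>12^{1/3}R\,(\rho_{M}/\rho_{\max})^{1/3},
\end{equation}
and every equilibrium in Jeans' problem satisfies $d>2R\,(\rho_{M}/\rho_{\max})^{1/3}$.
\end{thm}

The fluid may have a core, an atmosphere, cavities or several components, and its stratification need not be stable. No relation between $P$ and $\rho$ is used. Thus the theorem also covers tidally limited star clusters with bounded density and isotropic velocities, such as those of Bertin--Varri \cite{BV}.

Next we allow shear stresses. Small satellites are often modelled as cohesionless granular bodies, whose tidal limits were computed for homogeneous ellipsoids by Holsapple--Michel \cite{HM}. We replace \eqref{fluid} by
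\begin{equation}\label{solid}
\dv\sigma=\rho\,(4\pi G\,\nabla u+Tx)\quad\text{ in }\quad\R^{3},
\end{equation}
where the compressive stress $\sigma$ is a compactly supported, integrable field of symmetric matrices. The Mohr--Coulomb condition with friction angle $\phi$ says that the smallest eigenvalue of $\sigma$ is at least $k=(1-\sin\phi)/(1+\sin\phi)$ times the largest one. We need only its consequence
\begin{equation}\label{MC}
\int_{\R^{3}}\sigma_{11}\,dx\geq\frac{k}{2}\int_{\R^{3}}(\sigma_{22}+\sigma_{33})\,dx .
\end{equation}
Fluids correspond to $k=1$.

\begin{thm}\label{thm2}
Let $0<k\leq1$. If a density $\rho$ satisfies \eqref{solid} with \eqref{T} and \eqref{MC}, then
\begin{equation}\label{granular}
t_{1}\leq\frac{\pi}{3k}\,G\rho_{\max}.
\end{equation}
Equality is possible only if $k=\frac12$, $t_{2}=t_{3}=0$, and the body is a homogeneous ball. For these values of $k,t_{2},t_{3}$, it is attained.
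\end{thm}

Both theorems come from an inequality in potential theory. Recently, Wang--Zhang \cite{WZ} settled the $L^{2}$ Ahlfors--Beurling conjecture of Fleeman and Khavinson, and extended it to all dimensions. In $\R^{3}$, their inequality reads
\begin{equation}\label{WZ}
\int_{\R^{3}}\rho\,|\nabla u|^{2}\,dx\leq\frac{\rho_{\max}}{6}\int_{\R^{3}}|\nabla u|^{2}\,dx .
\end{equation}
A tide stretches a body along one axis, so we need to control one component of $\nabla u$. We show that each component obeys the same bound with the same constant.

\begin{thm}\label{thm3}
For every density $\rho$ and every unit vector $v\in\R^{3}$, we have
\begin{equation}\label{main}
\int_{\R^{3}}\rho\,(v\cdot\nabla u)^{2}\,dx\leq\frac{\rho_{\max}}{6}\int_{\R^{3}}(v\cdot\nabla u)^{2}\,dx .
\end{equation}
Equality holds for some $v$ if and only if $\rho$ is a multiple of the characteristic function of a ball.
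\end{thm}

In other words, \eqref{WZ} is the trace of an inequality between symmetric matrices.

\begin{rmk}
Theorem \ref{thm3} is sharp, but we do not determine the best constant in Theorem \ref{thm1}. By \eqref{classical}, the largest constant that can replace $12^{1/3}$ in \eqref{roche} lies between $2.289\ldots$ and $2.455\ldots$. In Jeans' problem it lies between $2$ and $2.198\ldots$. We expect the upper values to be the true ones, but we have not proved this. The loss occurs because \eqref{main} is an equality for balls, while the limiting ellipsoids are about twice as long as they are wide. If \eqref{WZ} is used in place of \eqref{main}, our argument gives only $(8/3)^{1/3}=1.38\ldots$ in \eqref{roche}.
\end{rmk}

For the general theory of figures of equilibrium, including the bounds of Poincar\'e and Crudeli for isolated rotating bodies, we refer to Lichtenstein \cite{Li}.

\subsection{Key ideas}

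We use the tensor virial identities, as in \cite[Ch.~2]{Ch}. They remove the unknown pressure, and they bound $t_{1}$ as soon as the moment of inertia $\int\rho x_{1}^{2}\,dx$ is bounded from below in terms of the gravitational energy tensor. Theorem \ref{thm3} supplies such a bound (Lemma \ref{leminertia}). Its proof has three ingredients.

The first is a rearrangement estimate on lines (Lemma \ref{lemline}). Among functions $0\leq f\leq1$ on $\R$ with given mass, the characteristic function of an interval minimizes the moment $\iint|s-t|f(s)f(t)\,ds\,dt$. The field $\nabla u(x)$ is a spherical average of the imbalance $\zeta(x,e)$ between the masses on the two rays from $x$ in the directions $\pm e$, and the rearrangement estimate controls $\int\rho\,\zeta^{2}dx$ for each $e$. This way of estimating the field is due to Wang--Zhang \cite{WZ}, who then apply Bessel's inequality on $\Sp$.

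For \eqref{main}, we have only the weight $1-(v\cdot e)^{2}$ at our disposal. It vanishes in the very directions that contribute most to $v\cdot\nabla u$, so Bessel's inequality alone does not suffice. The second ingredient is a cancellation on planes (Lemma \ref{lemplane}). In each planar section of the body, any two orthogonal components of the two-dimensional field have the same mean square. This follows by symmetrizing the Cauchy kernel over three points, a classical device known in particular from Melnikov's work \cite{Me}.

The third is an inequality on the sphere (Proposition \ref{propsphere}). Averaging the cancellation over all planes gives a quadratic form in $\zeta(x,\cdot)$ whose integral against $\rho$ is zero. After adding exactly four times this form, the desired inequality holds at every point $x$.

In Section 2, we establish these three facts. In Section 3, we prove Theorem \ref{thm3} and then deduce Theorems \ref{thm2} and \ref{thm1}.

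\section{Estimates on lines, planes and the sphere}

In this section, $\rho$ is a density with $\rho_{\max}=1$. We fix a compactly supported Borel representative with values in $[0,1]$, and we set
\begin{equation*}
F(x):=-\nabla u(x)=\frac{1}{4\pi}\int_{\R^{3}}\frac{x-y}{|x-y|^{3}}\,\rho(y)\,dy .
\end{equation*}
The field $F$ is bounded and continuous. We define
\begin{equation*}
I_{ij}:=\int_{\R^{3}}\rho\,x_{i}x_{j}\,dx,\qquad W_{ij}:=\int_{\R^{3}}\rho\,x_{i}F_{j}\,dx .
\end{equation*}
Exchanging $x$ and $y$, we get $\int\rho F\,dx=0$ and
\begin{equation}\label{W}
W_{ij}=\frac{1}{8\pi}\iint\frac{(x_{i}-y_{i})(x_{j}-y_{j})}{|x-y|^{3}}\,\rho(x)\rho(y)\,dx\,dy .
\end{equation}
Hence $W$ is symmetric and positive definite.

\subsection{Rearrangement on lines}

For $x\in\R^{3}$ and $e\in\Sp$, we put
\begin{equation*}
\zeta(x,e):=\frac12\int_{0}^{\infty}\big[\rho(x-re)-\rho(x+re)\big]\,dr,\qquad
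Q(e):=\frac14\int_{\R^{3}}\int_{\R}|r|\,\rho(x)\rho(x+re)\,dr\,dx .
\end{equation*}
The function $\zeta$ is bounded, and it is odd in $e$.

\begin{lem}\label{lemrep}
We have
\begin{equation}\label{rep}
F(x)=\av{e\,\zeta(x,e)},\qquad\int_{\R^{3}}F_{1}^{2}\,dx=W_{22}+W_{33}=\av{(1-e_{1}^{2})\,Q(e)} .
\end{equation}
\end{lem}

\begin{proof}
In polar coordinates $y=x-re$, we have $F(x)=\av{e\int_{0}^{\infty}\rho(x-re)\,dr}$. Averaging this with the same formula for $-e$ gives the first identity. Polar coordinates in \eqref{W} give $W_{ij}=\av{e_{i}e_{j}Q(e)}$, and hence the last identity.

For the remaining one, consider the kernel
\begin{equation*}
K(z)=\frac{1}{8\pi}\,\partial_{1}^{2}|z|=\frac{z_{2}^{2}+z_{3}^{2}}{8\pi|z|^{3}} .
\end{equation*}
It is homogeneous of degree $-1$ and satisfies $\Delta^{2}K=-\partial_{1}^{2}\delta_{0}$. So its Fourier transform is $\xi_{1}^{2}/|\xi|^{4}$. Since $|\widehat{F_{1}}|^{2}=\xi_{1}^{2}|\xi|^{-4}|\widehat{\rho}|^{2}$, Plancherel's theorem gives $\int F_{1}^{2}\,dx=\int\rho\,(K*\rho)\,dx$. By \eqref{W}, this equals $W_{22}+W_{33}$.
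\end{proof}

The first identity in \eqref{rep} and the next estimate are those used in \cite[Sec.~2]{WZ}. We include the short proof because we need the equality case for densities.

\begin{lem}\label{lemline}
For every $e\in\Sp$, we have
\begin{equation}\label{line}
\int_{\R^{3}}\rho(x)\,\zeta(x,e)^{2}\,dx\leq Q(e).
\end{equation}
If equality holds, then on almost every line parallel to $e$, the density $\rho$ is a.e.\ equal to the characteristic function of an interval, which may be empty.
\end{lem}

\begin{proof}
Fix $p\in e^{\perp}$, and write
\begin{equation*}
f(s)=\rho(p+se),\qquad m(s)=\int_{-\infty}^{s}f(t)\,dt,\qquad L=\int_{\R}f(t)\,dt .
\end{equation*}
Then $\zeta(p+se,e)=m(s)-L/2$. The map $m$ sends $f\,ds$ to Lebesgue measure on $[0,L]$, and $|m(s)-m(t)|\leq|s-t|$ because $0\leq f\leq1$. Therefore
\begin{equation*}
\int_{\R}f\Big(m-\frac L2\Big)^{2}ds=\frac{L^{3}}{12}=\frac14\iint|m(s)-m(t)|f(s)f(t)\,ds\,dt\leq\frac14\iint|s-t|f(s)f(t)\,ds\,dt .
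\end{equation*}
Integrating over $p$, we obtain \eqref{line}. If equality holds on a line, then $\int_{s}^{t}(1-f)=0$ for almost all $s<t$ with $f(s)f(t)>0$. Thus $f=1$ a.e.\ on the convex hull of its essential support.
\end{proof}

\subsection{Cancellation on planes}

For a scalar or vector function $f$ on $\Sp$ and for $n\in\Sp$, we denote by $\Fu f(n)$ the average of $f$ over the great circle $\Sp\cap n^{\perp}$. This is the Funk transform. From now on, $v=(1,0,0)$. To a function $\zeta$ on $\Sp$, we associate the scalar function and the tangent vector field
\begin{equation}\label{gX}
g(e):=e_{1}\,\zeta(e),\qquad X(e):=\zeta(e)\,v\times e .
\end{equation}
When $\zeta=\zeta(x,\cdot)$, we write $g_{x}$ and $X_{x}$.

\begin{lem}\label{lemplane}
For every $n\in\Sp$, we have
\begin{equation}\label{plane}
\int_{\R^{3}}\rho(x)\,\big(\Fu g_{x}(n)\big)^{2}\,dx=\int_{\R^{3}}\rho(x)\,\big(n\cdot\Fu X_{x}(n)\big)^{2}\,dx .
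\end{equation}
\end{lem}

\begin{proof}
Let $Z(x)$ be the average of $e\,\zeta(x,e)$ over $e\in\Sp\cap n^{\perp}$. By polar coordinates in the plane $n^{\perp}$,
\begin{equation*}
Z(x)=\frac{1}{2\pi}\int_{n^{\perp}}\frac{y}{|y|^{2}}\,\rho(x-y)\,dy .
\end{equation*}
Put $a=v-(v\cdot n)n$ and $b=n\times v$. These vectors lie in $n^{\perp}$, are orthogonal, and have the same length. Moreover,
\begin{equation*}
\Fu g_{x}(n)=a\cdot Z(x),\qquad n\cdot\Fu X_{x}(n)=b\cdot Z(x).
\end{equation*}
If $a=b=0$, there is nothing to prove. Otherwise we identify $n^{\perp}$ with $\mathbb{C}$ so that $a/|a|=1$ and $b/|b|=i$. Fix $h\in\R$, and let $f(z)=\rho(hn+z)$. At the point $x=hn+z$, we have
\begin{equation*}
a\cdot Z-i\,b\cdot Z=\frac{|a|}{2\pi}\int_{\mathbb{C}}\frac{f(w)}{z-w}\,dA(w),
\end{equation*}
where $dA$ is area measure. Hence
\begin{equation}\label{triple}
\int_{\mathbb{C}}f\,(a\cdot Z-i\,b\cdot Z)^{2}\,dA=\frac{|a|^{2}}{4\pi^{2}}\iiint\frac{f(z_{1})f(z_{2})f(z_{3})}{(z_{1}-z_{2})(z_{1}-z_{3})}\,dA(z_{1})\,dA(z_{2})\,dA(z_{3}).
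\end{equation}
The triple integral converges absolutely, since $f$ is bounded and compactly supported. It is unchanged by permutations of the variables, and
\begin{equation*}
\frac{1}{(z_{1}-z_{2})(z_{1}-z_{3})}+\frac{1}{(z_{2}-z_{3})(z_{2}-z_{1})}+\frac{1}{(z_{3}-z_{1})(z_{3}-z_{2})}=0 .
\end{equation*}
So \eqref{triple} vanishes. Taking the real part and integrating over $h$, we get \eqref{plane}.
\end{proof}

\subsection{An inequality on the sphere}

Let $\mathcal{H}_{l}$ be the space of spherical harmonics of degree $l$. By the Funk--Hecke formula (see \cite[Sec.~3.4]{Gr}), $\Fu$ is a bounded self-adjoint operator on $L^{2}(\Sp)$, and it acts on $\mathcal{H}_{l}$ as multiplication by the value $p_{l}$ of the $l$-th Legendre polynomial at $0$. These numbers are given by
\begin{equation}\label{pl}
p_{0}=1,\qquad p_{1}=0,\qquad p_{l+1}=-\frac{l}{l+1}\,p_{l-1}\quad\text{ for }\quad l\geq1 .
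\end{equation}
In particular, $p_{2}=-\frac12$, $|p_{l}|\leq\frac12$ for $l\geq1$, and $p_{l}\neq0$ for even $l$. We need the corresponding formula for vector fields. We denote the tangential gradient by $\nabla_{S}$.

\begin{lem}\label{lemvec}
Let $X$ be a square integrable tangent vector field on $\Sp$, and let $X_{l}$ be its orthogonal projection onto $\nabla_{S}\mathcal{H}_{l}$. Then the function $n\mapsto n\cdot\Fu X(n)$ satisfies
\begin{equation}\label{vec}
\|n\cdot\Fu X\|^{2}=\sum_{l\geq1}\frac{l}{l+1}\,p_{l-1}^{2}\,\|X_{l}\|^{2}.
\end{equation}
\end{lem}

\begin{proof}
Let $Y\in\mathcal{H}_{l}$ with $l\geq1$, and extend it to a homogeneous harmonic polynomial. The components of $A:=\nabla Y/(2l+1)$ are harmonic of degree $l-1$. Since $\Delta(xY)=2\nabla Y=\Delta(|x|^{2}A)$, those of $xY-|x|^{2}A$ are harmonic of degree $l+1$. By \eqref{pl}, we have on $\Sp$
\begin{equation*}
\Fu(eY)=p_{l-1}A+p_{l+1}(eY-A)=\frac{p_{l-1}}{l+1}\,(\nabla Y-l\,eY)=\frac{p_{l-1}}{l+1}\,\nabla_{S}Y .
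\end{equation*}
As $\Fu$ is self-adjoint, it follows that
\begin{equation*}
\av{Y\;n\cdot\Fu X}=\frac{p_{l-1}}{l+1}\av{X\cdot\nabla_{S}Y}.
\end{equation*}
For $l=0$, the left-hand side is zero because $\Fu(e)=0$. If $Y$ runs through an orthonormal basis of $\mathcal{H}_{l}$, then $\nabla_{S}Y/\sqrt{l(l+1)}$ runs through an orthonormal basis of $\nabla_{S}\mathcal{H}_{l}$. Now Parseval's identity gives \eqref{vec}.
\end{proof}

\begin{prop}\label{propsphere}
Let $\zeta$ be a bounded, odd function on $\Sp$, and let $g,X$ be given by \eqref{gX}. Then
\begin{equation}\label{sphere}
\av{(1-e_{1}^{2})\,\zeta^{2}}+4\|\Fu g\|^{2}-4\|n\cdot\Fu X\|^{2}\geq6\av{e_{1}\zeta}^{2}.
\end{equation}
If equality holds, then $\zeta$ is a.e.\ equal to a linear function of $e$.
\end{prop}

\begin{proof}
We write $c=(c_{1},c_{2},c_{3}):=\av{e\,\zeta}$. Let $\mathcal{S}$ be the space of traceless symmetric $3\times3$ matrices, with the inner product $B:B'=\sum_{i,j}B_{ij}B'_{ij}$. For $B\in\mathcal{S}$, we set
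\begin{equation*}
Y_{B}(e):=e\cdot Be,\qquad R_{B}(e):=e\times Be=\tfrac12\,e\times\nabla_{S}Y_{B}.
\end{equation*}
The functions $Y_{B}$ make up $\mathcal{H}_{2}$. The fields $R_{B}$ are divergence free on $\Sp$, so they are orthogonal to all gradients. From $\av{e_{i}e_{j}}=\delta_{ij}/3$ and $\av{e_{i}e_{j}e_{k}e_{l}}=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/15$, we get
\begin{equation}\label{norms}
\|Y_{B}\|^{2}=\tfrac{2}{15}|B|^{2},\qquad\|R_{B}\|^{2}=\tfrac13|B|^{2}-\tfrac{2}{15}|B|^{2}=\tfrac15|B|^{2}.
\end{equation}
We define $\Gamma,\Lambda\in\mathcal{S}$ by
\begin{equation*}
\Gamma:B=\av{g\,Y_{B}},\qquad\Lambda:B=v\cdot Bc\qquad\text{ for all }\quad B\in\mathcal{S}.
\end{equation*}
Then $\Lambda=\frac12(v\otimes c+c\otimes v)-\frac{c_{1}}{3}\mathrm{Id}$, and so
\begin{equation}\label{Lambda}
|\Lambda|^{2}=\tfrac23c_{1}^{2}+\tfrac12(c_{2}^{2}+c_{3}^{2}).
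\end{equation}

\textbf{Step 1.} The scalar term.

Let $g_{l}$ be the component of $g$ in $\mathcal{H}_{l}$. Since $g$ is even, only even $l$ occur. We have $g_{0}=c_{1}$, and $\|g_{2}\|^{2}=\frac{15}{2}|\Gamma|^{2}$ by \eqref{norms}. Thus \eqref{pl} gives
\begin{equation}\label{step1}
4\|\Fu g\|^{2}=4c_{1}^{2}+\tfrac{15}{2}|\Gamma|^{2}+4\sum_{l\geq4}p_{l}^{2}\|g_{l}\|^{2}.
\end{equation}

\textbf{Step 2.} The vector terms.

We have $\|X\|^{2}=\av{(1-e_{1}^{2})\zeta^{2}}$. The space $\nabla_{S}\mathcal{H}_{1}$ consists of the fields $w-(w\cdot e)e$ with $w\in\R^{3}$. Such a field has squared norm $\frac23|w|^{2}$, and its inner product with $X$ is $w\cdot\av{X}=w\cdot(v\times c)$. Hence
\begin{equation*}
\|X_{1}\|^{2}=\tfrac32(c_{2}^{2}+c_{3}^{2}).
\end{equation*}
Next, the identity $(v\times e)\cdot(e\times Be)=e_{1}\,(e\cdot Be)-v\cdot Be$ shows that
\begin{equation*}
\av{X\cdot R_{B}}=(\Gamma-\Lambda):B .
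\end{equation*}
By \eqref{norms}, the projection of $X$ onto $\{R_{B}:B\in\mathcal{S}\}$ has squared norm $5|\Gamma-\Lambda|^{2}$. So Bessel's inequality yields
\begin{equation*}
\|X\|^{2}\geq\sum_{l\geq1}\|X_{l}\|^{2}+5|\Gamma-\Lambda|^{2}.
\end{equation*}
On the other hand, Lemma \ref{lemvec} and the bound $|p_{l-1}|\leq\frac12$ for $l\geq2$ give
\begin{equation*}
4\|n\cdot\Fu X\|^{2}\leq2\|X_{1}\|^{2}+\sum_{l\geq2}\|X_{l}\|^{2}.
\end{equation*}
Subtracting, we obtain
\begin{equation}\label{step2}
\av{(1-e_{1}^{2})\,\zeta^{2}}-4\|n\cdot\Fu X\|^{2}\geq5|\Gamma-\Lambda|^{2}-\tfrac32(c_{2}^{2}+c_{3}^{2}).
\end{equation}

\textbf{Step 3.} Conclusion.

Completing the square and using \eqref{Lambda}, we have
\begin{equation*}
\tfrac{15}{2}|\Gamma|^{2}+5|\Gamma-\Lambda|^{2}=\tfrac{25}{2}\big|\Gamma-\tfrac25\Lambda\big|^{2}+3|\Lambda|^{2}\geq2c_{1}^{2}+\tfrac32(c_{2}^{2}+c_{3}^{2}).
\end{equation*}
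When we add \eqref{step1} and \eqref{step2}, the terms with $c_{2}$ and $c_{3}$ therefore cancel, and the left-hand side of \eqref{sphere} is at least
\begin{equation*}
6c_{1}^{2}+4\sum_{l\geq4}p_{l}^{2}\|g_{l}\|^{2}.
\end{equation*}
This proves \eqref{sphere}. In case of equality, we get $g=g_{0}+g_{2}$, so $e_{1}\zeta$ agrees a.e.\ with a quadratic form in $e$. Since $\zeta$ is bounded, this form vanishes on $\{e_{1}=0\}$. It is then divisible by $e_{1}$, and $\zeta$ is linear.
\end{proof}

\section{Tidal limits}

\subsection{The directional estimate}

\begin{proof}[Proof of Theorem \ref{thm3}]
After a rotation and a multiplication of $\rho$ by a constant, we may assume $v=(1,0,0)$ and $\rho_{\max}=1$. For each $x$, we apply Proposition \ref{propsphere} to $\zeta(x,\cdot)$. By Lemma \ref{lemrep}, this gives
\begin{equation}\label{pointwise}
6F_{1}(x)^{2}\leq\av{(1-e_{1}^{2})\,\zeta(x,e)^{2}}+4\|\Fu g_{x}\|^{2}-4\|n\cdot\Fu X_{x}\|^{2}.
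\end{equation}
We multiply by $\rho(x)$ and integrate. The last two terms cancel by Lemma \ref{lemplane} and Fubini's theorem. Using Lemmas \ref{lemline} and \ref{lemrep}, we arrive at
\begin{equation}\label{chain}
6\int_{\R^{3}}\rho F_{1}^{2}\,dx\leq\av{(1-e_{1}^{2})\int_{\R^{3}}\rho\,\zeta(x,e)^{2}\,dx}\leq\av{(1-e_{1}^{2})\,Q(e)}=\int_{\R^{3}}F_{1}^{2}\,dx ,
\end{equation}
which is \eqref{main}.

If $\rho$ is the characteristic function of a ball centered at the origin, then $F=x/3$ in the ball. Hence $\int\rho F_{1}^{2}\,dx=I_{11}/9$ and $W_{22}+W_{33}=2I_{11}/3$, so equality holds.

Conversely, suppose that both inequalities in \eqref{chain} are equalities. Then \eqref{pointwise} is an equality for a.e.\ $x$ with $\rho(x)>0$. By Proposition \ref{propsphere} and the first identity in \eqref{rep},
\begin{equation}\label{linear}
\zeta(x,e)=3\,e\cdot F(x)\quad\text{ for a.e. }(x,e)\text{ with }\rho(x)>0 .
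\end{equation}
Also, \eqref{line} is an equality for a.e.\ $e$. So $\rho$ is the characteristic function of a set $E$, and almost every line $\{p+se:s\in\R\}$, $p\in e^{\perp}$, meets $E$ in an interval, up to a null set. If $s_{0}$ is the midpoint of this interval, then on the interval we have
\begin{equation}\label{mid}
\zeta(p+se,e)=s-s_{0}.
\end{equation}
Put $V(x)=3F(x)-x$. By \eqref{linear} and \eqref{mid}, $e\cdot V=-s_{0}$ on almost every such interval. Thus
\begin{equation}\label{rigid}
\big(V(x)-V(y)\big)\cdot(x-y)=0
\end{equation}
for a.e.\ $(x,y)\in E\times E$. By continuity, \eqref{rigid} holds for all $x,y$ in the essential support $K$ of $\rho$.

It follows that $V(x)=w+Ax$ on $K$, with a vector $w$ and an antisymmetric matrix $A$. Indeed, we may translate so that $0\in K$, and subtract the constant $V(0)$. Then \eqref{rigid} gives $V(x)\cdot x=0$, and hence $V(x)\cdot y=-V(y)\cdot x$, for $x,y\in K$. Since $K$ has positive measure, it contains a basis of $\R^{3}$. Letting $y$ run through this basis, we see that $V$ is linear on $K$ and that its matrix is antisymmetric.

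Now we place the origin at the center of mass of $\rho$. From $\int\rho F\,dx=0$, we get $w=0$. Since $W$ is symmetric and $x\cdot Ax=0$,
\begin{equation*}
\int_{\R^{3}}\rho\,|Ax|^{2}\,dx=3\int_{\R^{3}}\rho\,F\cdot Ax\,dx=0 ,
\end{equation*}
so $A=0$. Therefore $V=0$ on $K$, and $s_{0}=0$ for almost every line meeting $E$ in positive length. This means that, for a.e.\ $e$, the function $\rho$ is even and non-increasing in $|s|$ along almost all lines parallel to $e$. In particular, it is invariant under almost every reflection fixing the origin. By continuity of the action of $O(3)$ on $L^{1}$, it is invariant under all of them, so it is radial. The monotonicity along lines shows that it is radially non-increasing. Hence $E$ is a ball, up to a null set.
\end{proof}

\subsection{Moment of inertia and virial identities}

Theorem \ref{thm3} gives the lower bound on the moment of inertia announced in the introduction.

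\begin{lem}\label{leminertia}
Every density with $\rho_{\max}=1$ satisfies
\begin{equation}\label{inertia}
6\,W_{11}^{2}\leq I_{11}\,(W_{22}+W_{33}),
\end{equation}
and likewise for any permutation of the indices. Equality implies that $\rho$ is the characteristic function of a ball.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $W_{11}^{2}\leq I_{11}\int\rho F_{1}^{2}\,dx$. We conclude by Theorem \ref{thm3} and Lemma \ref{lemrep}.
\end{proof}

We can now prove the two theorems on tidal equilibria.

\begin{proof}[Proof of Theorem \ref{thm2}]
We replace $\rho$ by $\rho/\rho_{\max}$ and $\sigma$ by $\sigma/(4\pi G\rho_{\max}^{2})$, and we put $\tau_{i}=t_{i}/(4\pi G\rho_{\max})$. The new density has maximum $1$, and \eqref{solid} becomes
\begin{equation}\label{scaled}
\sum_{j}\partial_{j}\sigma_{ij}=\rho\,(\tau_{i}x_{i}-F_{i}),\qquad i=1,2,3 .
\end{equation}
We test the $i$-th equation with a function that equals $x_{i}$ near the supports of $\sigma$ and $\rho$. This gives the virial identities
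\begin{equation}\label{virial}
\int_{\R^{3}}\sigma_{ii}\,dx=W_{ii}-\tau_{i}I_{ii},\qquad i=1,2,3 .
\end{equation}
Write $W_{\perp}=W_{22}+W_{33}$. By \eqref{MC}, \eqref{virial} and $\tau_{2},\tau_{3}\leq0$, we have
\begin{equation}\label{lower}
W_{11}\geq\tau_{1}I_{11}+\frac k2\big(W_{\perp}-\tau_{2}I_{22}-\tau_{3}I_{33}\big)\geq\tau_{1}I_{11}+\frac k2\,W_{\perp}\geq\sqrt{2k\,\tau_{1}I_{11}W_{\perp}} .
\end{equation}
Together with Lemma \ref{leminertia}, this yields
\begin{equation*}
12k\,\tau_{1}\,I_{11}W_{\perp}\leq6\,W_{11}^{2}\leq I_{11}W_{\perp}.
\end{equation*}
Since $I_{11}W_{\perp}>0$, we get $\tau_{1}\leq1/(12k)$, which is \eqref{granular}.

Suppose that equality holds. By Lemma \ref{leminertia}, $\rho$ is the characteristic function of a ball, so $W_{\perp}=2W_{11}$. Equality in \eqref{lower} forces $\tau_{2}=\tau_{3}=0$, $\tau_{1}I_{11}=\frac k2W_{\perp}$ and $W_{11}=kW_{\perp}$. Hence $k=\frac12$.

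Finally, if $\rho$ is the characteristic function of the unit ball, then \eqref{scaled} is solved by
\begin{equation}\label{ballstress}
\sigma(x)=\tfrac12\,(1-|x|^{2})_{+}\,\diag\big(\tfrac13-\tau_{1},\ \tfrac13-\tau_{2},\ \tfrac13-\tau_{3}\big).
\end{equation}
For $(\tau_{1},\tau_{2},\tau_{3})=(\frac16,0,0)$, this stress satisfies the Mohr--Coulomb condition with $k=\frac12$, and \eqref{granular} is an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We apply Theorem \ref{thm2} with $\sigma=P\,\mathrm{Id}$ and $k=1$. The inequality is strict because $k\neq\frac12$. Next, we note that $GM/d^{3}=\frac{4\pi}{3}G\rho_{M}(R/d)^{3}$. In Roche's problem $t_{1}=3GM/d^{3}$, which gives $d^{3}>12R^{3}\rho_{M}/\rho_{\max}$. In Jeans' problem $t_{1}=2GM/d^{3}$, which gives $d^{3}>8R^{3}\rho_{M}/\rho_{\max}$.
\end{proof}

\begin{rmk}
Using \eqref{inertia} in all three directions, we can also find the exact limit in Jeans' problem for one friction angle. Let $k=(11-\sqrt{105})/2$, so that $k^{2}-11k+4=0$ and $\phi\approx26.9^{\circ}$. Write $(\tau_{1},\tau_{2},\tau_{3})=(2\tau,-\tau,-\tau)$ and $I_{\perp}=I_{22}+I_{33}$. By \eqref{MC} and \eqref{virial},
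\begin{equation*}
\tau\,(4I_{11}+kI_{\perp})\leq2W_{11}-kW_{\perp}.
\end{equation*}
From \eqref{inertia} we get $I_{11}\geq6W_{11}-\frac32W_{\perp}$. Adding the two permuted inequalities gives $I_{\perp}\geq\frac92W_{\perp}-3W_{11}$. By the choice of $k$, it follows that
\begin{equation*}
4I_{11}+kI_{\perp}\geq(24-3k)W_{11}-\big(6-\tfrac92k\big)W_{\perp}=\tfrac12(24-3k)\,(2W_{11}-kW_{\perp}).
\end{equation*}
Hence $\tau\leq2/(24-3k)$, that is, $\mu\leq0.349\ldots\pi G\rho_{\max}$, for bodies of any shape and any density distribution. The homogeneous ball with the stress \eqref{ballstress} attains this value, since then $(\frac13-2\tau)/(\frac13+\tau)=(4-k)/(10-k)=k$.
\end{rmk}

\end{document}
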